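\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Bb}{\mathcal{B}_b}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ba}{\operatorname{ba}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\cconv}{\overline{\operatorname{co}}^{\,*}}
\newcommand{\Grow}{\mathsf{G}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\P}{{\mathsf P}}
\newcommand{\Q}{{\mathsf Q}}

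\title{An elementary proof of strong duality for the GROW criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ram, Larsson, Ruf, and Ramdas showed that, for any null and any alternative, the optimal worst-case expected logarithm of a bounded e-variable is the least relative entropy between the weak-$*$ closed convex hulls of the two hypotheses. Their argument rests on a Donsker--Varadhan formula for finitely additive measures and two applications of Sion's minimax theorem. We give a short proof that uses no variational formula, minimax theorem, or separation theorem. We add $\eps$ to the mass of each cell of a finite partition, minimize the resulting smooth relative entropy, and differentiate. The normalized likelihood ratio of the minimizing pair is an e-variable whose worst-case growth rate is at least the minimum. Compactness then removes the partition and $\eps$ together. The proof covers infinite values and attainment, and it extends to the REGROW criterion with any bounded offset.
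\end{abstract}

\section{Introduction}

Fix a measurable space $(\Omega,\mathcal F)$ and two nonempty sets of probability measures on it, a null hypothesis $\Pcal$ and an alternative $\Qcal$. Nothing else is assumed about them. Let $\Ecal_b$ be the set of \emph{bounded e-variables}: the bounded measurable functions $X\ge0$ with $\sup_{\P\in\Pcal}\E_\P[X]\le1$. The GROW criterion of \citet{grunwald2024} ranks e-variables by their worst-case expected logarithm under $\Qcal$. Optimizing it over $\Ecal_b$ gives the \emph{bounded GROW value}
\[
\Grow_b=\sup_{X\in\Ecal_b}\inf_{\Q\in\Qcal}\E_\Q[\log X]\in[0,\infty].
\]

\citet{grunwald2024} expressed the optimal growth rate as a minimal relative entropy under regularity conditions, and \citet{larsson2025} removed all conditions when $\Qcal$ is a singleton. For general $\Pcal$ and $\Qcal$, the main theorem of \citet[Theorem~3.1]{ram2026} states that
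\begin{equation}\label{eq:intro}
\Grow_b=\min_{\nu\in\cconv(\Qcal)}\ \min_{\mu\in\cconv(\Pcal)}H(\nu\mid\mu).
\end{equation}
Here $H$ is relative entropy and $\cconv$ is the weak-$*$ closed convex hull among finitely additive measures, which \citet{larsson2026} had used to characterize testability.

The only earlier proof of \eqref{eq:intro} known to us is that of \citet{ram2026}. It establishes a Donsker--Varadhan formula for finitely additive measures (their Lemma~2.4) and passes from e-variables to a convex set of bounded logarithms (Lemma~3.9). It then applies the minimax theorem of \citet{sion1958} once for the null (Lemma~3.10) and once for the alternative (Theorem~3.4). The two applications could be merged into one on the product of the hulls, but the argument would still depend on the minimax theorem and on the variational formula.

\subsection*{Summary of our main results}

The contribution of this paper is a proof that writes the required e-variables down.

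\begin{enumerate}
\item We prove \eqref{eq:intro} in full generality (Theorem~\ref{thm:main}). Apart from calculus and the log-sum inequality, the only input is the compactness of the two hulls. The key point is that the ratio $(\nu(A)+\eps)/(\mu(A)+\eps)$, taken at a minimizer of a smoothed relative entropy on a finite partition, is an e-variable after normalization, and the smoothing error has the favorable sign. Null cells and infinite values need no separate argument.
\item The same three steps prove the REGROW duality of \citet[Theorem~3.4]{ram2026} for arbitrary bounded offsets (Theorem~\ref{thm:offset}).
\item As a by-product, we obtain a formula for $\Grow_b$ in which no closures or finitely additive measures appear (Corollary~\ref{cor:finite}).
\end{enumerate}

The ingredients have precedents. First-order conditions for minimizers of relative entropy are classical; see \citet{csiszar1975} for the first argument and \citet{li1999} for the second. The two conditions are used together by \citet{brandao2020} in adversarial testing on finite alphabets, and they underlie the GROW theorem of \citet{grunwald2024}. Using compactness to exchange a supremum over partitions with a minimum over measures is familiar from proofs of Sanov's theorem \citep{groeneboom1979,csiszar2006}. \citet{yang2017} make such an exchange for L\'evy balls, using finitely additive measures. Adding $\eps$ to each cell is Laplace's smoothing device. What we add is the observation that this smoothing lets the two ideas work together with no assumptions on $\Pcal$ or $\Qcal$.

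Section~\ref{sec:prelim} fixes notation and introduces the smoothed relative entropy. Section~\ref{sec:main} states and proves the duality theorems. For completeness, Appendix~\ref{app:logsum} recalls the proof of the log-sum inequality.

\section{Preliminaries}\label{sec:prelim}

Let $\Bb$ be the space of bounded measurable functions with the supremum norm. Its dual is the space $\ba$ of bounded finitely additive measures on $\mathcal F$, and the unit ball of $\ba$ is weak-$*$ compact \citep[Theorems~IV.5.1 and~V.4.2]{dunford1958}. All topological statements about measures refer to the weak-$*$ topology, in which $\mu\mapsto\E_\mu[f]=\int f\,d\mu$ is continuous for each $f\in\Bb$. The finitely additive probabilities form a closed convex subset $\ba_1$ of the unit ball. We write $\co$ for the convex hull and $\cconv$ for its closure. Thus
\[
K=\cconv(\Pcal)\times\cconv(\Qcal)\subseteq\ba_1\times\ba_1
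\]
is nonempty, convex, and compact. Linear inequalities pass to convex combinations and to limits, so
\begin{equation}\label{eq:hull}
\E_\mu[f]\le\sup_{\P\in\Pcal}\E_\P[f],\qquad
\E_\nu[f]\ge\inf_{\Q\in\Qcal}\E_\Q[f],\qquad (\mu,\nu)\in K,\ f\in\Bb.
\end{equation}

We set $\log0=-\infty$. For $p,q\ge0$, the expression $q\log(q/p)$ is read as $0$ if $q=0$ and as $\infty$ if $q>0=p$. The \emph{log-sum inequality} \citep[Theorem~2.7.1]{cover2006} says that, for finitely many $p_i,q_i\ge0$,
\begin{equation}\label{eq:logsum}
\sum_i q_i\log\frac{q_i}{p_i}\ \ge\ \Bigl(\sum_i q_i\Bigr)\log\frac{\sum_i q_i}{\sum_i p_i}.
\end{equation}

A \emph{partition} $\pi$ always means a partition of $\Omega$ into finitely many nonempty measurable cells, and $|\pi|$ is the number of cells.

\begin{definition}[Relative entropy and its smoothing]
For $\mu,\nu\in\ba_1$, a partition $\pi$, and $\eps\ge0$, let
\[
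H_\pi^\eps(\nu\mid\mu)=\sum_{A\in\pi}(\nu(A)+\eps)\log\frac{\nu(A)+\eps}{\mu(A)+\eps}.
\]
As in \citet[Definition~2.2]{ram2026}, the relative entropy is $H(\nu\mid\mu)=\sup_\pi H_\pi^0(\nu\mid\mu)$.
\end{definition}

For $\eps>0$, the function $H_\pi^\eps$ is finite and continuous on $\ba_1\times\ba_1$. We need two more properties.

\begin{lemma}\label{lem:smooth}
Let $\mu,\nu\in\ba_1$ and let $\pi$ be a partition.
\begin{enumerate}
\item[(i)] $H_\pi^\eps(\nu\mid\mu)\to H_\pi^0(\nu\mid\mu)$ as $\eps\downarrow0$.
\item[(ii)] If $\pi'$ refines $\pi$ and $0<\eps'\le\eps/|\pi'|$, then $H_\pi^\eps(\nu\mid\mu)\le H_{\pi'}^{\eps'}(\nu\mid\mu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The convergence in (i) holds term by term: by continuity if $\mu(A)>0$, while if $\mu(A)=0$ the term is identically zero when $\nu(A)=0$ and tends to $\infty$ when $\nu(A)>0$.

For (ii), let $A\in\pi$ consist of $k$ cells $B\in\pi'$, and put $r=\eps-k\eps'\ge0$. Apply \eqref{eq:logsum} to the $k$ pairs $(\nu(B)+\eps',\mu(B)+\eps')$ and the extra pair $(r,r)$, whose term is zero. These pairs add up to $(\nu(A)+\eps,\mu(A)+\eps)$. Now sum over $A\in\pi$.
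\end{proof}

\section{Strong duality for bounded GROW and REGROW}\label{sec:main}

We first state the results and then give the proofs.

\begin{theorem}[{\citealp[Theorem~3.1]{ram2026}}]\label{thm:main}
For all nonempty $\Pcal$ and $\Qcal$,
\[
\sup_{X\in\Ecal_b}\inf_{\Q\in\Qcal}\E_\Q[\log X]=\min_{(\mu,\nu)\in K}H(\nu\mid\mu).
\]
The common value may be infinite, and the minimum is always attained.
\end{theorem}

One would like to prove this by using the likelihood ratio of a minimizing pair as the e-variable. This fails even on three points, which is why we smooth. The following is a truncation of \citet[Example~5.1]{ram2026}.

\begin{example}
Let $\Omega=\{0,1,2\}$, let $\Pcal=\{\P\}$ with $\P=(\delta_0+\delta_1)/2$, and let $\Qcal=\{\delta_1,(\delta_0+\delta_2)/2\}$. Every element of $\cconv(\Qcal)$ other than $\delta_1$ charges the $\P$-null point $2$. Hence $\delta_1$ is the unique minimizer, with value $\log2$. But every bounded nonnegative version of $d\delta_1/d\P$ vanishes at $0$, so its expected logarithm under the second alternative is $-\infty$.
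\end{example}

The proof of Theorem~\ref{thm:main} also gives the following formula.

\begin{corollary}\label{cor:finite}
We have
\[
\Grow_b=\sup_{\pi,\ \eps>0}\ \inf_{\Q\in\co(\Qcal)}\ \inf_{\P\in\co(\Pcal)}H_\pi^\eps(\Q\mid\P).
\]
\end{corollary}

For the REGROW criterion, let $\xi\colon\Qcal\to\R$ be a bounded offset. Its concave conjugate and biconjugate are
\[
\xi^*(f)=\inf_{\Q\in\Qcal}\bigl(\E_\Q[f]-\xi(\Q)\bigr),\quad f\in\Bb,
\qquad
\xi^{**}(\nu)=\inf_{f\in\Bb}\bigl(\E_\nu[f]-\xi^*(f)\bigr),\quad \nu\in\ba_1.
\]

\begin{theorem}[{\citealp[Theorem~3.4]{ram2026}}]\label{thm:offset}
For all nonempty $\Pcal$ and $\Qcal$ and every bounded $\xi\colon\Qcal\to\R$,
\[
\sup_{X\in\Ecal_b}\inf_{\Q\in\Qcal}\bigl(\E_\Q[\log X]-\xi(\Q)\bigr)
=\min_{(\mu,\nu)\in K}\bigl(H(\nu\mid\mu)-\xi^{**}(\nu)\bigr).
\]
Again the value may be infinite, and the minimum is attained.
\end{theorem}

Both theorems come from one calculation.

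\begin{lemma}[Smoothed likelihood ratio]\label{lem:ratio}
Fix a partition $\pi$, a number $\eps>0$, and $\mu,\nu\in\ba_1$. Put
\[
L=\sum_{A\in\pi}\ell_A\1_A,\qquad \ell_A=\frac{\nu(A)+\eps}{\mu(A)+\eps}>0.
\]
Then, for all probability measures $\P$ and $\Q$,
\begin{align}
\frac{d}{dt}\Big|_{t=0+}H_\pi^\eps\bigl(\nu\mid(1-t)\mu+t\P\bigr)&=\E_\mu[L]-\E_\P[L],\label{eq:dP}\\
\frac{d}{dt}\Big|_{t=0+}H_\pi^\eps\bigl((1-t)\nu+t\Q\mid\mu\bigr)&=\E_\Q[\log L]-\E_\nu[\log L].\label{eq:dQ}
\end{align}
Moreover,
\begin{equation}\label{eq:key}
H_\pi^\eps(\nu\mid\mu)\le\E_\nu[\log L]-\log\E_\mu[L].
\end{equation}
\end{lemma}

\begin{proof}
The term of $H_\pi^\eps$ belonging to $A$ has partial derivative $-\ell_A$ in $\mu(A)$ and $1+\log\ell_A$ in $\nu(A)$. This gives \eqref{eq:dP} and \eqref{eq:dQ}; the constant $1$ cancels because $\Q$ and $\nu$ have equal total mass. Next, summing the identity $\eps(\ell_A-1)=\nu(A)-\mu(A)\ell_A$ over $A$ and using $\log x\le x-1$ twice, we get
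\[
H_\pi^\eps(\nu\mid\mu)-\E_\nu[\log L]
=\eps\sum_{A\in\pi}\log\ell_A
\le\eps\sum_{A\in\pi}(\ell_A-1)
=1-\E_\mu[L]\le-\log\E_\mu[L].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S=\sup_{\pi,\,\eps>0}\min_K H_\pi^\eps$, where each minimum exists by continuity and compactness.

\smallskip
\emph{Step 1: $\Grow_b\le H(\nu\mid\mu)$ for every $(\mu,\nu)\in K$.}
Take $X\in\Ecal_b$ and $\delta>0$, and round $X$ up to $Y=\delta(\lfloor X/\delta\rfloor+1)$. Then $X\le Y\le X+\delta$, and $Y$ takes positive constant values $y_A$ on the cells of some partition $\pi$. By \eqref{eq:hull}, $\E_\mu[Y]\le1+\delta$. Hence \eqref{eq:logsum} gives
\begin{equation}\label{eq:weak}
H(\nu\mid\mu)-\E_\nu[\log Y]\ge\sum_{A\in\pi}\nu(A)\log\frac{\nu(A)}{y_A\,\mu(A)}\ge-\log\E_\mu[Y]\ge-\log(1+\delta).
\end{equation}
By \eqref{eq:hull} again, $\E_\nu[\log Y]\ge\inf_{\Q\in\Qcal}\E_\Q[\log Y]\ge\inf_{\Q\in\Qcal}\E_\Q[\log X]$. Let $\delta\downarrow0$ and take the supremum over $X$.

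\smallskip
\emph{Step 2: $S\le\Grow_b$.}
Fix $\pi$ and $\eps>0$, let $(\mu,\nu)$ minimize $H_\pi^\eps$ over $K$, and put $X=L/\E_\mu[L]$ with $L$ as in Lemma~\ref{lem:ratio}. Since $K$ is a product of convex sets, the derivatives \eqref{eq:dP} and \eqref{eq:dQ} are nonnegative for all $\P\in\Pcal$ and $\Q\in\Qcal$. The first of these inequalities says that $X\in\Ecal_b$. The second, together with \eqref{eq:key}, says that
\[
\E_\Q[\log X]\ge\E_\nu[\log L]-\log\E_\mu[L]\ge H_\pi^\eps(\nu\mid\mu),\qquad\Q\in\Qcal.
\]
Thus $\min_K H_\pi^\eps\le\Grow_b$.

\smallskip
\emph{Step 3: $H(\nu^*\mid\mu^*)\le S$ for some $(\mu^*,\nu^*)\in K$.}
The sets
\[
K_\pi^\eps=\{(\mu,\nu)\in K: H_\pi^\eps(\nu\mid\mu)\le S\},\qquad\eps>0,
\]
are closed, and they are nonempty by the definition of $S$. By Lemma~\ref{lem:smooth}(ii), any finite intersection of them contains another one, obtained from a common refinement and a small enough $\eps$. As $K$ is compact, some $(\mu^*,\nu^*)$ lies in all of them. Letting $\eps\downarrow0$ by Lemma~\ref{lem:smooth}(i), and then taking the supremum over $\pi$, gives $H(\nu^*\mid\mu^*)\le S$.

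\smallskip
The three steps yield $\Grow_b\le\inf_K H\le H(\nu^*\mid\mu^*)\le S\le\Grow_b$, so equality holds throughout.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
We have just shown that $\Grow_b=S$. For $\eps>0$, the function $H_\pi^\eps$ is continuous, and $\co(\Pcal)\times\co(\Qcal)$ is dense in $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:offset}]
We begin with the basic properties of $\xi^{**}$, which also appear in \citet[Section~3]{ram2026}. It is an infimum of continuous affine functions, hence concave and upper semicontinuous. The definition of $\xi^*$ gives $\xi^{**}\ge\xi$ on $\Qcal$. On $\cconv(\Qcal)$ it is finite: the choice $f=0$ gives $\xi^{**}\le\sup\xi$, and \eqref{eq:hull} gives $\xi^*(f)\le\E_\nu[f]-\inf\xi$ for all $f$, whence $\xi^{**}\ge\inf\xi$. Let $V$ denote the left-hand side in the theorem. We repeat the three steps.

\smallskip
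\emph{Step 1.} Let $(\mu,\nu)\in K$, and take $X$, $\delta$, and $Y$ as before. By the definition of $\xi^{**}$ and \eqref{eq:weak},
\begin{align*}
\inf_{\Q\in\Qcal}\bigl(\E_\Q[\log X]-\xi(\Q)\bigr)\le\xi^*(\log Y)
&\le\E_\nu[\log Y]-\xi^{**}(\nu)\\
&\le H(\nu\mid\mu)-\xi^{**}(\nu)+\log(1+\delta).
\end{align*}
Hence $V\le H-\xi^{**}$ on $K$.

\smallskip
\emph{Step 2.} Fix $\pi$ and $\eps>0$. The lower semicontinuous function $H_\pi^\eps-\xi^{**}$ attains its minimum over $K$ at some $(\mu,\nu)$. The offset does not involve $\mu$, so \eqref{eq:dP} again shows that $X=L/\E_\mu[L]$ lies in $\Ecal_b$. For $\Q\in\Qcal$ and $\nu_t=(1-t)\nu+t\Q$ with $0<t\le1$, minimality and concavity give
\[
H_\pi^\eps(\nu_t\mid\mu)-H_\pi^\eps(\nu\mid\mu)\ge\xi^{**}(\nu_t)-\xi^{**}(\nu)\ge t\bigl(\xi(\Q)-\xi^{**}(\nu)\bigr).
\]
Divide by $t$ and let $t\downarrow0$. Then \eqref{eq:dQ} and \eqref{eq:key} yield
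\[
\E_\Q[\log X]-\xi(\Q)\ge\E_\nu[\log L]-\log\E_\mu[L]-\xi^{**}(\nu)\ge H_\pi^\eps(\nu\mid\mu)-\xi^{**}(\nu).
\]
Hence $\min_K(H_\pi^\eps-\xi^{**})\le V$.

\smallskip
\emph{Step 3.} The subsets $\{H_\pi^\eps-\xi^{**}\le V\}$ of $K$, for $\eps>0$, are closed and, by Step~2, nonempty. By Lemma~\ref{lem:smooth}(ii) they have the finite intersection property, so they have a common point $(\mu^*,\nu^*)$. Lemma~\ref{lem:smooth}(i) gives $H(\nu^*\mid\mu^*)-\xi^{**}(\nu^*)\le V$, which together with Step~1 completes the proof.
\end{proof}

\section{Summary}

Strong duality for bounded GROW and REGROW follows from three elementary steps: rounding an e-variable up, differentiating a smoothed relative entropy at its minimizer, and applying the finite intersection property. The proof exhibits e-variables that approach the optimal value, namely normalized ratios of smoothed cell probabilities. Boundedness is used only in the rounding step, where it makes the partition finite. The argument does not address the question, left open by \citet{ram2026}, of an assumption-free dual formula for unbounded e-variables.

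\appendix

\section{Proof of the log-sum inequality}\label{app:logsum}

Write $q=\sum_i q_i$ and $p=\sum_i p_i$. Inequality \eqref{eq:logsum} is trivial if $q=0$, or if $q_i>0=p_i$ for some $i$. Otherwise $p>0$, and $\log x\le x-1$ gives
\[
q\log\frac qp-\sum_i q_i\log\frac{q_i}{p_i}
=\sum_{i:\,q_i>0}q_i\log\frac{p_i\,q}{q_i\,p}
\le\sum_{i:\,q_i>0}\Bigl(\frac{p_i\,q}{p}-q_i\Bigr)\le0.
\]

\end{document}
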